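\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathsf E}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\avg{\mathrm{avg}}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Span{span}
\DeclareMathOperator\Col{Col}
\DeclareMathOperator\Row{Row}

\title{Rigidity of kernels of mixed smoothness:\\ bilinear approximation and widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{statement}{Statement}
\newtheorem*{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle
\begin{abstract}
We find the order of the best approximation by kernels of rank $m$ in
$L_q(\T^d\times\T^d)$ for the Sobolev and Nikol'skii classes of mixed
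smoothness defined in $L_p$, where $1<p<2$ and $p\le q<\infty$. The order was
known for $d=1$ and for $p\ge2$. We also find the order of the Kolmogorov widths
$d_m(W^r_1,L_q)$ for $1<q<2$, which answers in this range a question of D\~ung,
Temlyakov and Ullrich. The lower bounds use the projection of a biorthogonal
random vector, after Gluskin, Malykhin and Ryutin. Its norm is controlled by a
new inequality of Nikol'skii type, free of logarithms, between the $L_v$-norm
of a kernel and its Schatten norm.

Among the corollaries are the exact orders of singular numbers and eigenvalues
of integral operators with kernels from these classes.
\end{abstract}

\section{Introduction}
This paper deals with the rigidity of integral kernels and with its
consequences for classes of functions of mixed smoothness.

Informally, a set or a matrix of dimension $N$ is \textit{rigid} if
approximation with dimension (or rank) $\eps N$ is no better, in order, than
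approximation by zero; see~\cite{M24,MR25}. In $L_2$ the rigidity of a matrix
is decided by its singular numbers. For $q<2$ this is false: the Walsh matrices
are orthogonal but not rigid in $L_q$, see~\cite{AW17,M24}. We will show that
the singular numbers still give sharp lower bounds in the problems of
hyperbolic cross approximation.

The torus $\T^d$ carries the normalized Lebesgue measure. The best bilinear
approximation of a kernel $K\in L_q(\T^d\times\T^d)$ is
$$
\tau_m(K)_q := \inf_{u_i,v_i\in L_q(\T^d)}
\Big\|K(x,y)-\sum_{i=1}^m u_i(x)v_i(y)\Big\|_q .
$$
For a class of kernels we take the supremum over the class. The Kolmogorov
width of a set $W\subset L_q(\T^d)$ and the averaged width of a random function
$\xi$ are
$$
d_m(W,L_q) := \inf_{Q}\sup_{f\in W}\dist(f,Q)_q,\qquad
d_m^\avg(\xi,L_q)_q := \inf_{Q}\big(\E\dist(\xi,Q)_q^q\big)^{1/q},
$$
where $Q$ runs over the subspaces of dimension at most $m$. Functions are
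complex-valued; the passage to real ones at most doubles the ranks and
dimensions. We write $q'=q/(q-1)$. The constants $c,C$, and those implied by
$\asymp$, depend only on $d$ and on the smoothness and integrability exponents.

For $s\in\Z^d$ let $|s|:=\sum|s_j|$. If all $s_j\ge0$, put
$$
\rho(s):=\{k\in\Z^d\colon \lfloor 2^{s_j-1}\rfloor\le|k_j|<2^{s_j},\
j=1,\ldots,d\},\qquad D_s(x):=\sum_{k\in\rho(s)}e^{i(k,x)},
$$
and $\delta_sf:=D_s*f$. The block $\rho(s)$ is symmetric and has $2^{|s|}$
elements. For kernels, $\delta_s^x$ and $\delta_t^y$ act in the indicated
variables, and $\delta_{s,t}:=\delta_s^x\delta_t^y$. Let $\cT_l$ be the space of
polynomials with spectrum in the hyperbolic layer $\bigcup_{|s|=l}\rho(s)$.
This layer consists of $M_l:=\binom{l+d-1}{d-1}\asymp(l+1)^{d-1}$ blocks. Put
$\cT_{l,l'}:=\cT_l\otimes\cT_{l'}$, and denote the orthoprojectors onto $\cT_l$
and $\cT_{l,l'}$ by $\Pi_l$ and $\Pi_{l,l'}$.

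The Sobolev class of mixed smoothness is
$$
W^r_p:=\{F_r*\varphi\colon\|\varphi\|_p\le1\},\qquad
F_r(x):=\prod_{j=1}^d\Big(1+2\sum_{k\ge1}k^{-r}\cos(kx_j-\pi r/2)\Big).
$$
The class $W_p^{r_1,r_2}$ of kernels is defined in the same way, with
$F_{r_1}(x)F_{r_2}(y)$ in place of $F_r$. The Nikol'skii class
$H_p^{r_1,r_2}$, $1<p<\infty$, consists of the kernels with
$\|\delta_{s,t}K\|_p\le2^{-r_1|s|-r_2|t|}$ for all $s,t$; this is equivalent to
the usual definition by mixed differences.

\paragraph{Main results.}
Bilinear approximation of these classes was studied by V.N.~Temlyakov. Let
$$
\beta:=\big(1/p-\max(1/q,1/2)\big)_+ .
$$
For $d=1$, $1\le p\le q\le\infty$ and $r_1,r_2>1$ he proved in~\cite{T87} that
both classes have $\tau_m\asymp m^{-r_1-r_2+\beta}$. For arbitrary $d$ he
obtained in~\cite[Theorems 2.1, 2.2]{T92} the orders
\begin{equation}
\label{known}
\begin{split}
\tau_m(W_p^{r_1,r_2})_q&\asymp m^{-r_1-r_2}(\log m)^{(d-1)(r_1+r_2)},\\
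\tau_m(H_p^{r_1,r_2})_q&\asymp m^{-r_1-r_2}(\log m)^{(d-1)(r_1+r_2+1)},
\end{split}
\end{equation}
provided that $p\ge2$, $2\le q<\infty$ and $r_1,r_2>1/2$. A recent account of
these results is given in~\cite[Section 4]{T26}. As far as we know, the case
$d\ge2$, $p<2$ has remained open. Our first theorem covers it, so the orders
are now known for all $d$ and all $1<p\le q<\infty$.

\begin{theorem}
\label{th_bilin}
Let $1<p\le2$ and $p\le q<\infty$. Assume that $r_1,r_2>\beta$ if $q\le2$, and
that $r_1,r_2>1/p$ if $q>2$. Then for $m\ge2$
\begin{align*}
\tau_m(W_p^{r_1,r_2})_q&\asymp
m^{-r_1-r_2+\beta}(\log m)^{(d-1)(r_1+r_2-2\beta)},\\
\tau_m(H_p^{r_1,r_2})_q&\asymp
m^{-r_1-r_2+\beta}(\log m)^{(d-1)(r_1+r_2-2\beta+2/p)}.
\end{align*}
\end{theorem}

The second theorem concerns the single kernel $F_r(x-y)$, that is, the class
$W^r_1$. The orders of $d_m(W^r_p,L_q)$ are known for $1<p,q<\infty$ and large
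enough $r$. Open Problem~4.4 in the survey of D.~D\~ung, V.N.~Temlyakov and
T.~Ullrich~\cite{DTU} asks for the order of $d_m(W^r_1,L_q)$, $1\le q<2$. We
solve it for $1<q<2$; the endpoint $q=1$ is not treated here.

\begin{theorem}
\label{th_width}
Let $1<q\le2$ and $r>1-1/q$. Then for $m\ge2$
$$
d_m(W^r_1,L_q)\asymp m^{-r+1-1/q}(\log m)^{(d-1)(r-1+2/q)}.
$$
\end{theorem}

The upper bound is classical and is attained by the hyperbolic cross Fourier
sums. Temlyakov~\cite[Section 2]{T15} proved the matching lower bound for
subspaces spanned by $m$ harmonics. The new part is the lower bound for
arbitrary subspaces. It cannot be derived from entropy: by the recent result of
Yu.V.~Malykhin and V.N.~Temlyakov~\cite{MT26}, for $r>1/2$ the entropy numbers
of $W^r_1$ in these spaces have order $m^{-r}(\log m)^{(d-1)r+1/2}$, which is
smaller by a power of $m$.

We now describe the method. Let $\sigma_1(K)\ge\sigma_2(K)\ge\ldots$ be the
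singular numbers of the integral operator with kernel $K$ in $L_2(\T^d)$, and
let $\|K\|_{S_v}:=(\sum_j\sigma_j(K)^v)^{1/v}$ be its Schatten norm. All our
lower bounds come from the following estimate.

\begin{theorem}
\label{th_rigid}
Let $1<q\le2$ and $K\in L_q(\T^d\times\T^d)$. Let $\xi=K(\cdot,y)$, where $y$
is uniformly distributed on $\T^d$. Then for all $l,l'\ge0$ and $N>m$
$$
\tau_m(K)_q\ge d_m^\avg(\xi,L_q)_q\ge
c\,2^{-(l+l')(1/q-1/2)}(N-m)^{1/q}\,\sigma_N(\Pi_{l,l'}K).
$$
\end{theorem}

The scheme of its proof is taken from Yu.V.~Malykhin and
K.S.~Ryutin~\cite[Theorem 2]{MR25}, who developed an idea of
E.D.~Gluskin~\cite{G87}. One takes a random vector $\eta$ biorthogonal to $\xi$
and projects it onto the annihilator of the approximating subspace. The
correlation of $P\eta$ with $\xi$ is the trace of the projector $P$, so only
the $L_{q'}$-norm of $P\eta$ has to be estimated. In~\cite{MR25} this is done
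one coordinate at a time, by the weak moment of $\eta$. In
Theorem~\ref{th_width} such an estimate loses the factor
$(\log m)^{(d-1)(1/q-1/2)}$. We regard $P\eta$ as a function of $2d$ variables
instead, and use the following inequality.

\begin{theorem}
\label{th_nik}
Let $2\le v<\infty$. Then for all $l,l'\ge0$ and $Z\in\cT_{l,l'}$
$$
\|Z\|_v\le C\,2^{(l+l')(1/2-1/v)}\|Z\|_{S_v}.
$$
\end{theorem}

The point is that the numbers $M_l$ and $M_{l'}$ of blocks do not appear.
Interpolation between $v=2$ and $v=\infty$ would give the extra factor
$(M_lM_{l'})^{1/2-1/v}$. The closest earlier result known to us is Temlyakov's
inequality~\cite[p.~29]{T86}
$$
\|f\|_v^v\le C\sum_s2^{|s|(v/u-1)}\|\delta_sf\|_u^v,\qquad 1\le u<v<\infty.
$$
We borrow from its proof the idea that blocks of different shapes interact
weakly. Theorem~\ref{th_nik} is deduced from a ``row and column'' version of
this inequality (Statement~\ref{stm_rc}). The dual form of that version gives
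the upper bounds in Theorem~\ref{th_bilin}.

The lower bound in Theorem~\ref{th_width} now takes a few lines. Let $n$ be the
least number with $N:=M_n2^n\ge2m$, and let $K(x,y)=F_r(x-y)$. The kernel
$\Pi_{n,n}K$ has $N$ nonzero singular numbers. They are equal to
$|\widehat F_r(k)|$, with $k$ in the layer, and hence are at least $2^{-nr}$.
The shifts $F_r(\cdot-y)$ belong to the $L_q$-closure of $W^r_1$. Therefore
\begin{equation}
\label{low_width}
d_m(W^r_1,L_q)\ge d_m^\avg(F_r(\cdot-y),L_q)_q\ge c\,2^{-n(r-1/q')}M_n^{1/q}.
\end{equation}
This is the required bound, because $M_n\asymp\log^{d-1}m$ and
$2^n\asymp m/M_n$.

Section~\ref{sec_proofs} contains the remaining proofs.
Section~\ref{sec_examples} contains corollaries on integral operators, on
shifts of a function and on widths in the uniform norm.

\section{Proofs of the main results}
\label{sec_proofs}

We need some classical facts, which can be found in~\cite{T86,DTU}. Let
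$1<p<\infty$. The Littlewood--Paley and Marcinkiewicz theorems give
\begin{equation}
\label{lp}
\|f\|_p\asymp\Big\|\Big(\sum_s|\delta_sf|^2\Big)^{1/2}\Big\|_p,\qquad
\|\varphi\|_p\asymp
\Big\|\Big(\sum_s4^{r|s|}|\delta_s(F_r*\varphi)|^2\Big)^{1/2}\Big\|_p.
\end{equation}
The same relations hold for kernels, with the weight $4^{r_1|s|+r_2|t|}$. In
particular, the projectors $\Pi_l$ and $\Pi_{l,l'}$ are uniformly bounded in
$L_p$, and
\begin{equation}
\label{type}
\|f\|_p^p\le C\sum_s\|\delta_sf\|_p^p\quad(p\le2),\qquad
\sum_s\|\delta_sf\|_p^p\le C\|f\|_p^p\quad(p\ge2).
\end{equation}
The Dirichlet kernel of a box with $\nu$ integer points has $L_p$-norm of order
$\nu^{1/p'}$; also $\|D_s\|_p\asymp2^{|s|/p'}$. Finally, a polynomial with
spectrum in $\{|k_j|<2^{s_j}\}$, in any number of variables, satisfies the
Nikol'skii inequality $\|f\|_\infty\le C2^{|s|/p}\|f\|_p$.

\begin{lemma}
\label{lem_pair}
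Let $2\le u<v<\infty$, $\omega:=1/u-1/v$ and $\gamma:=\min(\omega,1/v)$. If $f$
and $g$ have spectra in $\rho(s)$ and $\rho(s')$, where $|s|=|s'|=l$, then
$$
\|fg\|_{v/2}\le C\,2^{-\gamma|s-s'|}\,2^{2l\omega}\|f\|_u\|g\|_u.
$$
\end{lemma}

\begin{proof}
Let $\|f\|_u=\|g\|_u=1$. Write $x=(x',x'')$, where $x'$ consists of the
variables $x_j$ with $s_j\le s_j'$. Apply the Nikol'skii inequality to $f$ in
$x'$ and to $g$ in $x''$. Since $\sum_j\min(s_j,s_j')=l-|s-s'|/2$, we get
$$
|f(x)g(x)|\le C\,2^{(l-|s-s'|/2)/u}\,\|f(\cdot,x'')\|_u\,\|g(x',\cdot)\|_u.
$$
The last two factors depend on different variables. This proves the second of
the bounds
$$
\|fg\|_{u/2}\le1,\qquad \|fg\|_u\le C\,2^{(l-|s-s'|/2)/u},\qquad
\|fg\|_\infty\le C\,2^{2l/u};
$$
the other two follow from the Cauchy and Nikol'skii inequalities. The numbers
$\theta_0=u(1/v-\gamma)$, $\theta_1=2u\gamma$ and $\theta_2=u(\omega-\gamma)$
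are nonnegative, their sum is $1$, and $2\theta_0/u+\theta_1/u=2/v$. By
H\"older's inequality,
$$
\|fg\|_{v/2}\le\|fg\|_{u/2}^{\theta_0}\|fg\|_u^{\theta_1}
\|fg\|_\infty^{\theta_2}\le C\,2^{2l\omega-\gamma|s-s'|}.\qedhere
$$
\end{proof}

\begin{lemma}
\label{lem_sum}
Let $2\le v<\infty$ and $\gamma>0$. Let $g_i$, $i\in\Z^D$, be nonnegative
functions, only finitely many of them nonzero, and let $a_i\ge0$. If
$\|g_ig_j\|_{v/2}\le2^{-\gamma|i-j|}a_ia_j$ for all $i,j$, then
$$
\Big\|\sum_ig_i\Big\|_v\le C(\gamma,D)\Big(\sum_ia_i^v\Big)^{1/v}.
$$
\end{lemma}

\begin{proof}
At a given point let $g_{i^*}$ be the largest of the functions. Then at this
point
$$
\sum_jg_j\le\sum_{h\in\Z^D}(g_{i^*}g_{i^*+h})^{1/2}\le
\sum_{h\in\Z^D}\Big(\sum_i(g_ig_{i+h})^{v/2}\Big)^{1/v}.
$$
The $L_v$-norm of the $h$-th term on the right is at most
$$
2^{-\gamma|h|/2}\Big(\sum_i(a_ia_{i+h})^{v/2}\Big)^{1/v}\le
2^{-\gamma|h|/2}\Big(\sum_ia_i^v\Big)^{1/v}.
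$$
Summation over $h$ finishes the proof.
\end{proof}

The next inequality is the basis of both the lower and the upper bounds.

\begin{statement}
\label{stm_rc}
Let $2\le u<v<\infty$ and $\omega=1/u-1/v$. For $Z\in\cT_{l,l'}$ put
\begin{align*}
\Col(Z)^v&:=\sum_{|t|=l'}\int\|\delta_t^yZ(\cdot,y)\|_u^v\,dy,\\
\Row(Z)^v&:=\sum_{|s|=l}\int\|\delta_s^xZ(x,\cdot)\|_u^v\,dx.
\end{align*}
Then
$$
\|Z\|_v\le C\big(2^{l\omega}\Col(Z)+2^{l'\omega}\Row(Z)\big).
$$
\end{statement}

\begin{proof}
For $|s|=l$ and $|t|=l'$ let $Z_{s,t}:=\delta_{s,t}Z$ and
$$
a_{s,t}:=2^{l\omega}\Big(\int\|Z_{s,t}(\cdot,y)\|_u^v\,dy\Big)^{1/v},\qquad
b_{s,t}:=2^{l'\omega}\Big(\int\|Z_{s,t}(x,\cdot)\|_u^v\,dx\Big)^{1/v}.
$$
Fix $y$ and apply Lemma~\ref{lem_pair} to $Z_{s,t}(\cdot,y)$ and
$Z_{s',t'}(\cdot,y)$. Raise the result to the power $v/2$, integrate in $y$ and
use the Cauchy inequality. This gives the first of the estimates
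\begin{align*}
\|Z_{s,t}Z_{s',t'}\|_{v/2}&\le C\,2^{-\gamma|s-s'|}a_{s,t}a_{s',t'},\\
\|Z_{s,t}Z_{s',t'}\|_{v/2}&\le C\,2^{-\gamma|t-t'|}b_{s,t}b_{s',t'}.
\end{align*}
The second is obtained by exchanging $x$ and $y$. Their geometric mean decays
in both indices:
$$
\|Z_{s,t}Z_{s',t'}\|_{v/2}\le C\,2^{-\gamma(|s-s'|+|t-t'|)/2}
(a_{s,t}+b_{s,t})(a_{s',t'}+b_{s',t'}).
$$
Hence Lemma~\ref{lem_sum}, applied to the functions $|Z_{s,t}|$ with $D=2d$,
yields
$$
\|Z\|_v\le C\Big(\sum_{s,t}a_{s,t}^v\Big)^{1/v}+
C\Big(\sum_{s,t}b_{s,t}^v\Big)^{1/v}.
$$
Since $v>u\ge2$, we have by~\eqref{type}, for all $t$ and $y$,
$$
\sum_s\|Z_{s,t}(\cdot,y)\|_u^v\le
\Big(\sum_s\|Z_{s,t}(\cdot,y)\|_u^u\Big)^{v/u}\le
C\|\delta_t^yZ(\cdot,y)\|_u^v.
$$
So $\sum a_{s,t}^v\le C2^{l\omega v}\Col(Z)^v$. The sum of the $b_{s,t}^v$ is
estimated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_nik}]
For $v=2$ the two norms coincide. Let $v>2$. We apply Statement~\ref{stm_rc}
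with $u=2$. Take the Schmidt expansion
$Z=\sum_j\sigma_j\phi_j(x)\psi_j(y)$, with orthonormal systems
$\{\phi_j\}\subset\cT_l$ and $\{\psi_j\}\subset\cT_{l'}$. For $|t|=l'$ Bessel's
inequality gives $\sum_j|\delta_t\psi_j(y)|^2\le\|D_t\|_2^2=2^{l'}$. Thus, by
H\"older's inequality,
$$
\|\delta_t^yZ(\cdot,y)\|_2^v=
\Big(\sum_j\sigma_j^2|\delta_t\psi_j(y)|^2\Big)^{v/2}\le
2^{l'(v/2-1)}\sum_j\sigma_j^v|\delta_t\psi_j(y)|^2.
$$
Integrate in $y$ and sum over $t$. As $\sum_t\|\delta_t\psi_j\|_2^2=1$, we
obtain $\Col(Z)\le2^{l'\omega}\|Z\|_{S_v}$, where $\omega=1/2-1/v$. By
symmetry, $\Row(Z)\le2^{l\omega}\|Z\|_{S_v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_rigid}]
For the first inequality, take $Q=\Span\{u_i\}$ in the definition of the
averaged width. To prove the second, write the Schmidt expansion
$\Pi_{l,l'}K=\sum_j\sigma_j\phi_j(x)\psi_j(y)$. We may assume that
$\sigma_N>0$. The random function
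$$
\eta(\cdot,y):=\sum_{j=1}^N\sigma_j^{-1}\psi_j(y)\phi_j
$$
is biorthogonal to $\xi$ in the coordinates $\phi_1,\ldots,\phi_N$.

Let $Q\subset L_q$ have dimension at most $m$, and let
$\langle f,g\rangle:=\int f\overline g$. The space
$$
V:=\{g\in\Span(\phi_1,\ldots,\phi_N)\colon\langle f,g\rangle=0
\ \text{for all}\ f\in Q\}
$$
has dimension $h\ge N-m$. Let $P$ be the orthoprojector onto $V$, and put
$\zeta(\cdot,y):=P\eta(\cdot,y)$. The kernel $\zeta$ belongs to $\cT_{l,l'}$,
so
$$
\E\langle\xi,\zeta(\cdot,y)\rangle=\iint(\Pi_{l,l'}K)\,\overline\zeta=
\sum_{j=1}^N\langle\phi_j,P\phi_j\rangle=\tr P=h.
$$
Since $\zeta(\cdot,y)$ annihilates $Q$, we have
$|\langle\xi,\zeta(\cdot,y)\rangle|\le\dist(\xi,Q)_q\|\zeta(\cdot,y)\|_{q'}$.
H\"older's inequality in $y$ gives
$$
h\le\big(\E\dist(\xi,Q)_q^q\big)^{1/q}\,\|\zeta\|_{q'}.
$$
The operator with kernel $\zeta$ has rank at most $h$ and norm at most
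$1/\sigma_N$. Therefore, by Theorem~\ref{th_nik},
$$
\|\zeta\|_{q'}\le C\,2^{(l+l')(1/q-1/2)}\,h^{1/q'}/\sigma_N.
$$
The last two inequalities imply the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_width}]
The lower bound is~\eqref{low_width}. For completeness we recall the upper
bound. The operator $\Sigma_n:=\sum_{l\le n}\Pi_l$ has rank at most $2M_n2^n$.
Since $\delta_sF_r=F_r*D_s$, it follows from~\eqref{lp} that
$\|\delta_sF_r\|_q\le C2^{-|s|(r-1/q')}$. By~\eqref{type} we get $F_r\in L_q$
and
\begin{equation}
\label{tail}
\|F_r-\Sigma_nF_r\|_q\le C\,2^{-n(r-1/q')}M_n^{1/q}.
\end{equation}
By Young's inequality the same bound holds for $\|f-\Sigma_nf\|_q$,
$f\in W^r_1$.
\end{proof}

We turn to the upper bounds for kernels. They require the Marcinkiewicz
discretization theorem in a vector-valued form. Let $X_t\subset\T^d$ be the
uniform grid with $2^{t_j+2}$ nodes in the $j$-th direction, so that
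$|X_t|=4^d2^{|t|}$.

\begin{lemma}
\label{lem_grid}
Let $f$ be a polynomial with spectrum in $\rho(t)$ and with coefficients in a
normed space. Then for $1\le w<\infty$
$$
\int\|f(y)\|^w\,dy\asymp2^{-|t|}\sum_{z\in X_t}\|f(z)\|^w.
$$
\end{lemma}

\begin{proof}
Let $\mathcal K_n$ be the Fej\'er kernel of degree $n-1$, and put
$$
V_\pm(y):=\prod_{j=1}^d
\big(2\mathcal K_{2^{t_j+1}}(y_j)\pm\mathcal K_{2^{t_j}}(y_j)\big).
$$
Then $V_-$ is the de la Vall\'ee Poussin kernel, and a count of degrees shows
that
$$
f(y)=\int f(z)V_-(y-z)\,dz=|X_t|^{-1}\sum_{z\in X_t}f(z)V_-(y-z).
$$
We have $|V_-|\le V_+$. The integral of $V_+$ and its mean over any shift of
$X_t$ are equal to $3^d$. Jensen's inequality, applied to the two
representations of $f$, gives the two required estimates.
\end{proof}

\begin{statement}
\label{stm_jackson}
Let $1<p\le q\le2$ and $\beta=1/p-1/q$. For $K\in\cT_{l,l'}$ and any integer
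$k\ge0$,
$$
\tau_{2k}(K)_q\le C\Big(\frac{2^{l+l'}}{k+1}\Big)^{\beta}\|K\|_p.
$$
\end{statement}

\begin{proof}
The case $p=q$ is trivial. Let $p<q$ and $\|K\|_p=1$. Put $u=q'$ and $v=p'$, so
that $2\le u<v$ and $1/u-1/v=\beta$. Below, $(t,z)$ runs over $|t|=l'$,
$z\in X_t$, and $(s,z)$ runs over $|s|=l$, $z\in X_s$. By
Statement~\ref{stm_rc} and Lemma~\ref{lem_grid}, every $Z\in\cT_{l,l'}$
satisfies
\begin{multline*}
\Big|\iint KZ\Big|\le\|Z\|_v\le
C\,2^{l\beta-l'/v}\Big(\sum_{t,z}\|\delta_t^yZ(\cdot,z)\|_u^v\Big)^{1/v}+{}\\
{}+C\,2^{l'\beta-l/v}\Big(\sum_{s,z}\|\delta_s^xZ(z,\cdot)\|_u^v\Big)^{1/v}.
\end{multline*}
We apply the Hahn--Banach theorem in the direct sum of two spaces
$\ell_v(L_u)$. It provides functions $f_{t,z},g_{s,z}\in L_q(\T^d)$ such that
\begin{equation}
\label{coef}
\Big(\sum_{t,z}\|f_{t,z}\|_q^p\Big)^{1/p}\le C\,2^{l\beta-l'/v},\qquad
\Big(\sum_{s,z}\|g_{s,z}\|_q^p\Big)^{1/p}\le C\,2^{l'\beta-l/v},
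\end{equation}
and such that the kernel
\begin{equation}
\label{decomp}
\sum_{t,z}f_{t,z}(x)D_t(z-y)+\sum_{s,z}D_s(z-x)g_{s,z}(y)
\end{equation}
has the same integral against every $Z\in\cT_{l,l'}$ as $K$. Replace $f_{t,z}$
by $\Pi_lf_{t,z}$ and $g_{s,z}$ by $\Pi_{l'}g_{s,z}$. This preserves the
integrals and changes only the constants in~\eqref{coef}. Now the
kernel~\eqref{decomp} lies in $\cT_{l,l'}$, so it is equal to $K$.

All the terms in~\eqref{decomp} have rank at most one. In the first sum we keep
the $k$ terms with the largest $\|f_{t,z}\|_q$. Let $\Gamma$ be the set of the
other indices and let $R$ be the sum over $\Gamma$. For $(t,z)\in\Gamma$ the
number $\|f_{t,z}\|_q^p$ is at most $1/(k+1)$ times the sum of all such
numbers. Hence
$$
\Big(\sum_\Gamma\|f_{t,z}\|_q^q\Big)^{1/q}\le
C(k+1)^{-\beta}\,2^{l\beta-l'/v}.
$$
For an arbitrary $Z\in L_u(\T^d\times\T^d)$ we have
$$
\Big|\iint RZ\Big|\le\Big(\sum_\Gamma\|f_{t,z}\|_q^q\Big)^{1/q}
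\Big(\sum_{t,z}\|\delta_t^yZ(\cdot,z)\|_u^u\Big)^{1/u}.
$$
By Lemma~\ref{lem_grid} and by~\eqref{type} in the variable $y$, the last
factor is at most $C2^{l'/u}\|Z\|_u$. Thus
$\|R\|_q\le C(k+1)^{-\beta}2^{(l+l')\beta}$. The second sum in~\eqref{decomp}
is treated symmetrically and contributes $k$ more terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_bilin}]
Let $r:=r_1+r_2$. Put $\kappa=0$ for the class $W_p^{r_1,r_2}$ and $\kappa=1/p$
for the class $H_p^{r_1,r_2}$. If $m\asymp M_n2^n$, the asserted order is
\begin{equation}
\label{order}
2^{-n(r-\beta)}M_n^{2\kappa-\beta}.
\end{equation}

\textit{The upper bound for $q\le2$.} By~\eqref{lp} and~\eqref{type}, every $K$
in the class satisfies
$$
\|\Pi_{l,l'}K\|_p\le C\,2^{-r_1l-r_2l'}(M_lM_{l'})^\kappa.
$$
Statement~\ref{stm_jackson} with $k=0$ shows that the series
$K=\sum_{l,l'}\Pi_{l,l'}K$ converges absolutely in $L_q$. Let $N=M_n2^n$. The
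sum of the terms with $\min(l,l')\le n$ has rank at most $4N$, and we include
it in the approximant.

Choose $\eps>0$ with $(1+\eps)\beta<\min(r_1,r_2)$. For $l,l'>n$ we approximate
$\Pi_{l,l'}K$ by Statement~\ref{stm_jackson} with
$k=\lfloor N2^{-\eps(l+l'-2n)}\rfloor$. The total rank is at most $CN$. The
total error is at most
$$
C\sum_{l,l'>n}2^{-r_1l-r_2l'}(M_lM_{l'})^\kappa
\Big(\frac{2^{l+l'+\eps(l+l'-2n)}}{N}\Big)^\beta\le
C\,2^{-nr}M_n^{2\kappa}\Big(\frac{2^{2n}}{N}\Big)^\beta,
$$
where we used $M_{n+i}\le(1+i)^{d-1}M_n$. This is~\eqref{order}.

\textit{The upper bound for $q>2$.} Here $\beta=1/p-1/2$. Choose $a>1/2$ with
$r_1-a>\beta$ and $r_2-a>\beta$. Let $I$ be the convolution with
$F_a(x)F_a(y)$. By~\eqref{lp}, every $K$ in the class equals $I\Phi$, where
$c\Phi$ lies in the class of the same type with smoothness $(r_1-a,r_2-a)$. Let
$\Phi_m$ be the best approximation to $\Phi$ of rank $m$ in $L_2$. Then
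$I\Phi_m$ has rank at most $m$, and $K-I\Phi_m\in\tau_m(\Phi)_2W_2^{a,a}$. So
$$
\tau_{2m}(K)_q\le\tau_m(\Phi)_2\cdot\tau_m(W_2^{a,a})_q.
$$
The first factor was estimated above, and the second is given
by~\eqref{known}. Their product has the required order.

\textit{The lower bound.} By monotonicity in $q$ we may assume that $q\le2$.
Let $s^1,\ldots,s^L$ be all the vectors with positive integer coordinates and
with $|s|=n$, and let $\nu:=2^{n-d}$. We take the least $n\ge d$ for which
$\nu\ge L$ and $L\nu\ge2m$. Then $L\asymp M_n$ and $m\asymp M_n2^n$.

For $s=s^a$ consider the box $B_a:=\{k\colon2^{s_j-1}\le k_j<2^{s_j}\}$, which
is contained in $\rho(s)$. Let $z_{a,1},\ldots,z_{a,\nu}$ be the uniform grid
with $2^{s_j-1}$ nodes in the $j$-th direction. The functions
$$
\psi_{a,h}(x):=\nu^{-1/2}\sum_{k\in B_a}e^{i(k,x-z_{a,h})},\qquad
1\le a\le L,\quad1\le h\le\nu,
$$
are orthonormal, and $\|\psi_{a,h}\|_p\le C\nu^{1/2-1/p}$. With the first index
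taken modulo $L$, define
\begin{equation}
\label{extremal}
G(x,y):=\sum_{a=1}^L\sum_{h=1}^\nu
\eps_{a,h}\,\psi_{a,h}(x)\,\overline{\psi_{a+h,h}(y)},\qquad\eps_{a,h}=\pm1.
\end{equation}
The corresponding operator permutes the functions $\psi_{a,h}$ up to signs and
vanishes on their orthogonal complement. Thus $G\in\cT_{n,n}$ has $L\nu$
singular numbers equal to $1$.

Each block $\delta_{s,t}G$ contains at most $2\nu/L$ of the terms
of~\eqref{extremal}. For $p\le2$, independent random signs and any functions
$f_j$ we have
$$
\E\Big\|\sum\eps_jf_j\Big\|_p^p\le\int\Big(\sum|f_j|^2\Big)^{p/2}\le
\sum\|f_j\|_p^p.
$$
So the signs can be chosen, block by block, in such a way that
$$
\|\delta_{s,t}G\|_p\le C(\nu/L)^{1/p}\nu^{1-2/p}=C\nu^{1/p'}L^{-1/p}.
$$
There are at most $L^2$ nonzero blocks. By the definition of $H_p^{r_1,r_2}$,
and by~\eqref{lp} for $W_p^{r_1,r_2}$, the kernel $AG$ belongs to the class if
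\begin{equation}
\label{amplitude}
A:=c\,2^{-n(r+1/p')}L^{2\kappa-1/p}.
\end{equation}
Theorem~\ref{th_rigid} with $l=l'=n$ and $N=L\nu$ gives
$$
\tau_m(AG)_q\ge c\,2^{-n(2/q-1)}(L\nu)^{1/q}A\ge
c\,2^{-n(r-\beta)}L^{2\kappa-\beta},
$$
which is~\eqref{order}.
\end{proof}

\section{Examples of applications}
\label{sec_examples}

\paragraph{Singular numbers and eigenvalues.}
For $p<2$ the order of the singular numbers on our classes was found
in~\cite{T87} in the case $d=1$; for $p\ge2$ see~\cite{T92}. Let $\mu_m(K)$ be
the eigenvalues of the operator with kernel $K$, counted with multiplicity and
arranged by decreasing modulus.

\begin{corollary}
Let $1<p\le2$, $r_1,r_2>1/p-1/2$ and $r=r_1+r_2$. Then for $m\ge2$
\begin{align*}
\sup_{K\in W_p^{r_1,r_2}}\sigma_m(K)&\asymp
m^{-r-1+1/p}(\log m)^{(d-1)(r+1-2/p)},\\
\sup_{K\in H_p^{r_1,r_2}}\sigma_m(K)&\asymp
m^{-r-1+1/p}(\log m)^{(d-1)(r+1)}.
\end{align*}
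The same relations hold for $|\mu_m(K)|$.
\end{corollary}

\begin{proof}
Schmidt's formula $\tau_m(K)_2^2=\sum_{j>m}\sigma_j(K)^2$ implies that
$\sigma_{2m}(K)\le m^{-1/2}\tau_m(K)_2$. So the upper bounds for $\sigma_m$
follow from Theorem~\ref{th_bilin}. They pass to the eigenvalues by Weyl's
inequality $|\mu_m|^m\le\sigma_1\cdots\sigma_m$. For the kernel $AG$ given
by~\eqref{extremal} and~\eqref{amplitude} we have $\sigma_m=|\mu_m|=A$, and $A$
has the stated order.
\end{proof}

\paragraph{Shifts of one function.}
Let $1<p\le q\le2$, $\beta=1/p-1/q$ and $r>2\beta$. Temlyakov proved
(see~\cite[Section 2]{T15}) that every $f\in W^r_p$ is approximated in $L_q$ by
$m$ harmonics with error at most
$Cm^{-r+\beta}(\log m)^{(d-1)(r-2\beta)}$. The same harmonics serve for all the
shifts of $f$. In the worst case no other subspace does better.

\begin{corollary}
Under these assumptions, for $m\ge2$,
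$$
\sup_{f\in W^r_p}\tau_m(f(x-y))_q\asymp
\sup_{f\in W^r_p}d_m(\{f(\cdot-y)\}_{y\in\T^d},L_q)\asymp
m^{-r+\beta}(\log m)^{(d-1)(r-2\beta)}.
$$
\end{corollary}

\begin{proof}
Only the lower bounds are new. Take the least $n$ with $N:=M_n2^n\ge2m$, and
put $A=c\,2^{-n(r+1/p')}M_n^{-1/p}$. By~\eqref{lp} the function
$f=A\sum_{|s|=n}D_s$ belongs to $W^r_p$. The kernel $f(x-y)\in\cT_{n,n}$ has
$N$ singular numbers equal to $A$. By Theorem~\ref{th_rigid} both quantities
are at least $c\,2^{-n(r-\beta)}M_n^{-\beta}$.
\end{proof}

\paragraph{Widths in the uniform norm.}
The Gelfand width $d^m(W,L_\infty)$ is the infimum, over $m$ continuous linear
functionals, of the largest norm of an $f\in W$ on which they all vanish. The
linear width $\lambda_m(W,L_\infty)$ is the least error of approximation of $W$
by a bounded linear operator of rank at most $m$.

\begin{corollary}
Let $2\le p<\infty$ and $r>1/p$. Then for $m\ge2$
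$$
d^m(W^r_p,L_\infty)\asymp\lambda_m(W^r_p,L_\infty)\asymp
m^{-r+1/p}(\log m)^{(d-1)(r+1-2/p)}.
$$
\end{corollary}

\begin{proof}
Let $q=p'$. We have $d^m\le\lambda_m$, and the upper bound for $\lambda_m$
follows from~\eqref{tail} and H\"older's inequality. On the functions
$f=F_r*\varphi$, any $m$ continuous functionals have the form
$\int\varphi u_i$ with $u_i\in L_q$. By~\eqref{low_width}, after a reflection,
there is a point $x$ such that
$$
\dist(F_r(x-\cdot),\Span\{u_i\})_q\ge c\,2^{-n(r-1/p)}M_n^{1/q},\qquad
M_n2^n\asymp m.
$$
The Hahn--Banach theorem gives $\varphi$ with $\|\varphi\|_p=1$ that
annihilates all the $u_i$ and for which $(F_r*\varphi)(x)$ equals this
distance.
\end{proof}

\paragraph{Remarks.}
By duality, Theorem~\ref{th_nik} is equivalent to the inequality
$$
\|\Pi_{l,l'}K\|_{S_p}\le C\,2^{(l+l')(1/p-1/2)}\|K\|_p,\qquad1<p\le2.
$$
Theorem~\ref{th_nik} is sharp in order for $l=l'=n$. Indeed, for
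$Z=\sum_{|s|=n}D_s(x-y)$ we have $\|Z\|_{S_v}=(M_n2^n)^{1/v}$, while
$\|Z\|_v\ge c\,2^{n/v'}M_n^{1/v}$ by~\eqref{type}.

The same kernel has operator norm $1$ and uniform norm $M_n2^n$. So for $d\ge2$
Theorem~\ref{th_nik} fails at $v=\infty$, and our argument gives neither $q=1$
in Theorem~\ref{th_width} nor $p=1$ in Theorem~\ref{th_bilin}. We have not
considered bilinear approximation with $q<p$.

\end{document}
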